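\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DY}{\widehat{DY}(\g)}
\newcommand{\Yp}{\widehat Y^+}
\newcommand{\Ym}{\widehat Y^-}
\newcommand{\J}{\mathcal J}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\NN}{\boldsymbol\nabla}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\LARGE\bf Comultiplication in the Central Extension\\[1mm]
of the Yangian Double}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The central extension $\DY$ of the Yangian double is described as a Hopf
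algebra for every simple Lie algebra $\g$. The main result is a closed formula
for the comultiplication of all Drinfeld currents. It is derived from the
$L$-operators of minimal representations and holds, in particular, in the
Yangian itself.
\end{abstract}

\section{Introduction}

Khoroshkin \cite{K} defined the central extension $\DY$ as the quantum double
of the Yangian $Y(\g)$ enlarged by a central element. For $\g=sl_2$ his
Theorem 3.1 describes this Hopf algebra completely. It gives the commutation
relations of the currents, and closed expressions for their comultiplication
which extend those of Molev \cite{Mo}. For general $\g$ two things were left
undone:

{\it (i)} The commutation relations were announced without proof.

{\it (ii)} The comultiplication was written only for the generators of degree
$0$ and $1$, and for the currents only modulo terms of higher weight. No
explicit formula was available for the dual of the Yangian.

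Concerning (i), the current and $L$-operator presentations were compared in
type $A$ by Iohara \cite{I}, and in types $B,C,D$ by Jing, Yang and Liu
\cite{JYL}. At zero central charge Wendlandt \cite{W1,W2} identified the
current algebra with the quantum double for all $\g$, as conjectured in
\cite{KT}.

Problem (ii) is already present for $Y(\g)$, since Drinfeld's current
presentation \cite{D2} comes without a formula for the comultiplication.
Cramp\'e \cite{C} found one for $sl_n$. For general $\g$, Gautam, Toledano
Laredo and Wendlandt \cite{GTW} related the comultiplication to the deformed
Drinfeld coproduct by a recursively defined twist, and Zhang \cite{Z}
factorized the coproducts of modified Cartan currents through Theta series.
Milot \cite{Mi} computed these series in type $A$. He records as open the
problem of an explicit formula for the coproduct of the standard Cartan
generators.

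In this paper we solve (ii) for every simple $\g$. Theorem \ref{main}(ii)
gives the comultiplication of all the currents $e_i^\pm(u)$, $f_i^\pm(u)$,
$h_i^\pm(u)$ at arbitrary central charge, in terms of one sum over sequences of
positive roots with explicit rational coefficients. We also include a short
proof of the commutation relations, so that Theorem \ref{main} extends the
whole of \cite[Theorem 3.1]{K}.

The natural approach, used in \cite{C}, starts from the highest matrix element
of the $L$-operator of a fundamental representation; compare also \cite{GKLO}.
For $sl_n$ the other entries of its row and column are its iterated commutators
with elements of $\g$. This fails when the fundamental Yangian module is
reducible over $\g$, as happens at every node of $E_8$.

At such nodes we use instead an infinite-dimensional highest weight module
annihilated by the Joseph ideal. It carries an action of the Yangian and is
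irreducible over $\g$. Moreover, the quadratic relations of the Joseph ideal
invert its Shapovalov form explicitly.

Section 2 collects the known facts on $Y(\g)$ and its double, and section 3
states the theorem. The representations are studied in section 4. We prove the
formula for the comultiplication in section 5 and the commutation relations in
section 6. The last section contains two examples.

\section{$Y(\g)$ and its quantum double}

Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$,
simple roots $\alpha_i$ in Bourbaki's numbering, fundamental weights
$\varpi_i$, Weyl vector $\rho$ and highest root $\theta$. We normalize the
invariant form by $(\theta,\theta)=2$. For $\beta=\sum m_i(\beta)\alpha_i$ put
$|\beta|=\sum m_i(\beta)$, and define $\rho^\vee\in\mathfrak h$ by
$\alpha_i(\rho^\vee)=1$. The letter $\gamma$ always denotes a positive root.
Choose root vectors with $(e_\gamma,f_\gamma)=1$, and write $e_i=e_{\alpha_i}$,
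$f_i=f_{\alpha_i}$, $h_i=[e_i,f_i]$. The irreducible $\g$-module with highest
weight $\lambda$ is $V(\lambda)$.

Consider generators $e_{ik},f_{ik},h_{ik}$ $(k\in\Z)$, a central element $c$,
and the series
$$e_i(u)=\sum_{k}e_{ik}u^{-k-1},\qquad f_i(u)=\sum_k f_{ik}u^{-k-1},$$
$$h_i^+(u)=1+\hbar\sum_{k\ge0}h_{ik}u^{-k-1},\qquad
h_i^-(u)=1-\hbar\sum_{k<0}h_{ik}u^{-k-1}.$$
The half-currents are defined by
\begin{equation}\label{split}
e_i(u)=e_i^+(u)-e_i^-(u),\qquad f_i(u)=f_i^+(u+\hbar c)-f_i^-(u),
\end{equation}
where the $+$ series contain only negative powers of $u$ and the $-$ series
only nonnegative powers. Put $c^+=\hbar c$, $c^-=0$,
$b_{ij}=(\alpha_i,\alpha_j)/2$ and
$$g_{ij}(u)=\frac{u+\hbar b_{ij}}{u-\hbar b_{ij}},\qquad
\delta(u-v)=\sum_{n\in\Z}u^nv^{-n-1}.$$
We shall use the relations
\begin{gather}
[h_i^\pm(u),h_j^\pm(v)]=0,\qquad
h_i^+(u)h_j^-(v)=\frac{g_{ij}(u-v)}{g_{ij}(u-v-\hbar c)}\,h_j^-(v)h_i^+(u),
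\label{R1}\\
\begin{aligned}
h_i^\pm(u)e_j(v)&=g_{ij}(u-v)\,e_j(v)h_i^\pm(u),\\
h_i^\pm(u)f_j(v)&=g_{ij}(u-v-c^\pm)^{-1}f_j(v)h_i^\pm(u),
\end{aligned}\label{R2}\\
[e_i(u),f_j(v)]=\frac{\delta_{ij}}{\hbar}
\bigl(\delta(u-v-\hbar c)h_i^+(u)-\delta(u-v)h_i^-(v)\bigr),\label{R3}\\
\begin{aligned}
(u-v-\hbar b_{ij})e_i(u)e_j(v)&=(u-v+\hbar b_{ij})e_j(v)e_i(u),\\
(u-v+\hbar b_{ij})f_i(u)f_j(v)&=(u-v-\hbar b_{ij})f_j(v)f_i(u),
\end{aligned}\label{R4}\\
\mathop{\rm Sym}_{u_1,\dots,u_m}[y_i(u_1),\dots[y_i(u_m),y_j(v)]\dots]=0
\qquad(y=e,f).\label{R5}
\end{gather}
In (\ref{R5}), $i\ne j$ and $m=1-2b_{ij}/b_{ii}$. Rational functions are
expanded for $|u|>|v|$ in relations containing $h^+(u)$, and for $|u|<|v|$ in
those containing $h^-(u)$. The relations (\ref{R1}) are understood to be
divided by $\hbar^2$, and (\ref{R2}) by $\hbar$. All algebras over
$\C[[\hbar]]$ and their tensor products are $\hbar$-adically complete and
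separated.

In the rest of this section $c=0$. The Yangian double $DY(\g)$ is the
$\C[[\hbar]]$-algebra with the relations (\ref{R1})--(\ref{R5}). The Yangian
$Y=Y(\g)$ is the $\C[\hbar]$-algebra generated by the elements with $k\ge0$,
subject to the relations which involve only them. It is graded by
$\deg y_{ik}=k$, $\deg\hbar=1$. It contains $U(\g)$, with $y_{i0}=y_i$, and it
has Hopf automorphisms $\tau_s:y_i^+(u)\mapsto y_i^+(u-s)$. Here $y=e,f,h$.

Write $\rho^\vee=\sum r_ih_i$ and put
$T=\sum r_i(h_{i1}-\frac\hbar2h_{i0}^2)$. Then $T$ commutes with the $h_{jk}$,
and
\begin{equation}\label{T}
[T,e_{jk}]=e_{j,k+1},\qquad [T,f_{jk}]=-f_{j,k+1},\qquad
\tau_s(T)=T+s\rho^\vee .
\end{equation}
The elements of $\g$ are primitive, and
\begin{equation}\label{DT}
\Delta(T)=T\otimes1+1\otimes T-\hbar\sum_\gamma|\gamma|\,f_\gamma\otimes e_\gamma .
\end{equation}

We need two results of Drinfeld. The first is the presentation of $Y$ by
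generators $x$, $J(x)$, linear in $x\in\g$ (\cite{D1,D2}; for a proof of the
equivalence see \cite[Theorem 2.6]{GRW}). Its relations are those of $\g$,
$[x,J(y)]=J([x,y])$, and
\begin{equation}\label{Jrel}
[J(x),J([y,z])]+[J(y),J([z,x])]+[J(z),J([x,y])]=\hbar^2\Psi(x,y,z),
\end{equation}
where $\Psi$ is a certain trilinear map to $U(\g)$. For $sl_2$, (\ref{Jrel}) is
replaced by a relation in which every term contains a $J$. One has
\begin{equation}\label{JT}
J(\rho^\vee)=T+\frac\hbar4\sum_\gamma|\gamma|\,(e_\gamma f_\gamma+f_\gamma e_\gamma).
\end{equation}
The second is the existence of a series
$R(u)\in1+u^{-1}(Y\otimes Y)[[u^{-1}]]$ such that (\cite{D1}, \cite{GTW})
\begin{gather}
(\tau_u\otimes\id)\Delta^{\rm op}(a)\cdot R(u)
=R(u)\cdot(\tau_u\otimes\id)\Delta(a),\qquad a\in Y,\label{Rint}\\
(\Delta\otimes\id)R=R_{13}R_{23},\quad(\id\otimes\Delta)R=R_{13}R_{12},\quad
(\tau_s\otimes\id)R(u)=R(u+s).\label{Rcab}
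\end{gather}
In particular $(S\otimes\id)R=R^{-1}$, where $S$ is the antipode.

Let $Y^+$ be the $\hbar$-adic completion of $Y$. The Drinfeld--Gavarini
subalgebra $Y'\subset Y$ is spanned over $\C[\hbar]$ by the ordered monomials
in $\hbar$ times the PBW generators. Let $Y^-$ be the completion of the span of
the homogeneous functionals $Y'\to\C[\hbar]$. This is the restricted dual of
the Yangian, and we give it the opposite comultiplication:
$$\langle a,bb'\rangle=\langle\Delta a,b\otimes b'\rangle,\qquad
\langle aa',b\rangle=\langle a'\otimes a,\Delta b\rangle .$$
In a quantum double the two halves are Hopf subalgebras, the multiplication
identifies their tensor product with the double, and in Sweedler's notation
\begin{equation}\label{cross}
\langle a_{(1)},b_{(1)}\rangle\,b_{(2)}a_{(2)}
=a_{(1)}b_{(1)}\,\langle a_{(2)},b_{(2)}\rangle .
\end{equation}

\begin{theorem}[Wendlandt \cite{W1,W2}]\label{W}
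{\em (i)} $DY(\g)$ is topologically free, its reduction modulo $\hbar$ is
$U(\g[t,t^{-1}])$, and it is the quantum double with halves $Y^+$ and $Y^-$.

{\em (ii)} The map $\tau_z$ extends to an injective algebra homomorphism
$\Phi_z$ from $DY(\g)$ to a completion of $Y[z,z^{-1}]$. It sends $y_i^-(u)$ to
$y_i^+(u-z)$, expanded in powers of $u$. For $b\in Y^-$ one has
$\Phi_z(b)=(\langle\,\cdot\,,b\rangle\otimes\id)R(-z)$.
\end{theorem}

\section{Central extension of $DY(\g)$}

We follow the construction of \cite[Section 3]{K}. Let $\Yp=Y^+[c]$, where $c$
is central and primitive, with the comultiplication
\begin{equation}\label{hatD}
\widehat\Delta(a)=(\id\otimes\tau_{\hbar c_1})\Delta(a),\qquad a\in Y^+,\quad
c_1=c\otimes1 .
\end{equation}
Its restricted dual $\Ym$, with the opposite comultiplication, contains the
Hopf subalgebra $Y^-$ and a primitive element $d$:
$$\langle ac^n,b\rangle=\delta_{n0}\langle a,b\rangle,\qquad
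\langle ac^n,d\rangle=\delta_{n1}\varepsilon(a)/\hbar .$$
By (\ref{hatD}),
$\langle ac^n,bd^m\rangle=\delta_{nm}\,n!\,\hbar^{-n}\langle a,b\rangle$, so
$\Ym=Y^-[d]$ as a module. If $\tau'$ is the derivative of $\tau_s$ at $s=0$,
the same formula gives $[d,Y^-]\subset Y^-$ and
\begin{equation}\label{dminus}
\langle a,[d,b]\rangle=\langle\tau'(a),b\rangle .
\end{equation}

\begin{definition}[\cite{K}]
$\DY$ is the quantum double with halves $\Yp$ and $\Ym$. Its comultiplication
is denoted by $\widehat\Delta$.
\end{definition}

By (\ref{cross}), $c$ is central in $\DY$, and $[d,a]=-\tau'(a)$ for
$a\in Y^+$. For $a\in U(\g)$ the relation (\ref{cross}) does not involve $c$.
Thus $DY(\g)$ and $\DY$ have a common closed subalgebra
$$\mathcal B=Y^-U(\g),$$
in which $[\g,Y^-]\subset Y^-$. The coefficients of the series $y_i^\pm(u)$ of
$DY(\g)$ lie in $Y^\pm$; for the sign $-$ this will be verified in section 5.
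We use the same notation for them in $\DY$.

Now fix a node $i$. We attach to it a weight $\lambda$, numbers
$\kappa(\beta,\gamma)$ and operators $\nabla_x$.

\medskip\noindent{\bf The weight.} There are two cases.

{\bf (A)} If $(\varpi_i,\theta)=1$, put $\lambda=\varpi_i$. This includes all
nodes in types $A$ and $C$.

{\bf (B)} Otherwise take $\lambda$ from the table
$$\begin{array}{l|l}
D_n,\ E_n&\lambda=-(k+1)\varpi_i+k\varpi_{i'}\\[1mm]
B_n,\ 2\le i\le n-1&\lambda=-(k+1)\varpi_i+k\varpi_{i-1},\quad k=n-i-\frac32\\[1mm]
F_4,\ i=1,2&\lambda=-\frac12\varpi_1-\frac12\varpi_2\\[1mm]
F_4,\ i=3&\lambda=-\frac32\varpi_2+\varpi_3\\[1mm]
G_2,\ i=2&\lambda=-\frac23\varpi_2
\end{array}$$
In the first line $k$ is the distance from $i$ to the branch node, and $i'$ is
the neighbour of $i$ farther from the branch node. The second term is omitted
if $k=0$ or if there is no such neighbour.

Put $\ell_j=(\lambda,\alpha_j)$. In all cases $\ell_i\ne0$, and at most two of
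the $\ell_j$ are nonzero.

\medskip\noindent{\bf The coefficients.} Let $\beta$ be a nonempty sum of
positive roots. In case (A) put
$$\kappa(\beta,\gamma)=\frac1{(\lambda+\rho,\beta)-\frac12(\beta,\beta)}.$$
In case (B) let $I(\beta)=\{j:\ell_j\ne0,\ m_j(\beta)>0\}$ and put
$$\kappa(\beta,\gamma)=\begin{cases}
\dfrac{m_j(\gamma)^2}{m_j(\beta)\,(\ell_j+1-m_j(\beta))}&\text{if }I(\beta)=\{j\},\\[4mm]
-\dfrac{m_j(\gamma)\,m_{j'}(\gamma)}{m_j(\beta)\,m_{j'}(\beta)}
&\text{if }I(\beta)=\{j,j'\},\ j\ne j'.
\end{cases}$$
We set $\kappa=0$ if $I(\beta)$ is empty or a denominator vanishes. For a
sequence of positive roots let
$$K(\gamma_1,\dots,\gamma_n)=\prod_{r=1}^n\kappa(\gamma_1+\dots+\gamma_r,\gamma_r).$$

\noindent{\bf The operators.} Fix a sign $\pm$, and omit it from the notation
for currents. On $Y^\pm[[u^{\mp1}]]$ define
\begin{equation}\label{nabla}
\begin{aligned}
\nabla_{e_j}(u)X&=[e_j,X]+\hbar\ell_j\,e_j(u-\hbar\ell_j/2)\,X,\\
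\nabla_{f_j}(u)X&=[f_j,X]-\hbar\ell_j\,f_j(u+\hbar\ell_j/2)\,X.
\end{aligned}
\end{equation}
We shall prove that they extend to a representation $x\mapsto\nabla_x(u)$ of
$\g$. So $\nabla_{e_\gamma}$ and $\nabla_{f_\gamma}$ are the same iterated
commutators of the operators (\ref{nabla}) as $e_\gamma$ and $f_\gamma$ are of
the $e_j$ and $f_j$. In type $A$, operators of this kind are the generalised
adjoint actions of \cite{C}.

Let $u'=u-\hbar c_1$ for the sign $+$, and $u'=u$ for the sign $-$. Put
$$\NN_x=\nabla_x(u)\otimes\id+\id\otimes\nabla_x(u')$$
and
\begin{multline}\label{Xi}
\Xi=1+\sum_{n\ge1}(-1)^n\sum_{\gamma_1,\dots,\gamma_n}K(\gamma_1,\dots,\gamma_n)\\
\times\bigl(\nabla_{f_{\gamma_n}}(u)\cdots\nabla_{f_{\gamma_1}}(u)\,1\bigr)\otimes
\bigl(\nabla_{e_{\gamma_n}}(u')\cdots\nabla_{e_{\gamma_1}}(u')\,1\bigr).
\end{multline}

\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra.

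{\em (i)} With the currents (\ref{split}), $\DY$ is the algebra generated by
$e_{jk},f_{jk},h_{jk}$ $(k\in\Z)$, $d$ and the central element $c$, subject to
(\ref{R1})--(\ref{R5}) and
\begin{equation}\label{R6}
[d,y(u)]=\frac{\rm d}{{\rm d}u}\,y(u),\qquad y=e_j,\ f_j,\ h_j^\pm .
\end{equation}

{\em (ii)} The elements $c$ and $d$ are primitive. For every node $i$ and
either sign,
\begin{align}
\widehat\Delta\,e_i^\pm(u-\hbar\ell_i/2)&=
\frac1{\hbar\ell_i}\,\Xi^{-1}\,(\NN_{e_i}\Xi),\label{De}\\
\widehat\Delta\,f_i^\pm(u+\hbar\ell_i/2)&=
-\frac1{\hbar\ell_i}\,\Xi^{-1}\,(\NN_{f_i}\Xi),\label{Df}\\
\widehat\Delta\,h_i^\pm(u-\hbar\ell_i/2)&=
1+\frac1{\ell_i}\,\Xi^{-1}\Bigl((\NN_{f_i}\Xi)\,\Xi^{-1}(\NN_{e_i}\Xi)
-\NN_{f_i}\NN_{e_i}\Xi\Bigr),\label{Dh}
\end{align}
where $\Xi^{-1}=\sum_{m\ge0}(1-\Xi)^m$. For the sign $+$ every coefficient of
these series is a finite sum, and for the sign $-$ it converges
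$\hbar$-adically.
\end{theorem}

Taking the sign $+$ and $c=0$ gives the comultiplication of all Drinfeld
generators of $Y(\g)$. These formulas are polynomial in $\hbar$ in each order
of $u^{-1}$, so they also hold for numerical $\hbar$. Part (i) is the statement
announced in \cite[Section 6]{K}, with one correction: the central shift is
$\hbar c$, not $\hbar b_{ij}c$.

\section{Minimal representations of $Y(\g)$}

Let $V=V(\lambda)$, with $\lambda$ as in section 3. Let $v_0$ be its highest
vector and $v_0^*$ the dual covector. For a covector $\xi$ and $x\in\g$ we
write $\xi x=\xi\circ x$.

In case (B), $\g$ is not of type $A$, so $U(\g)$ has a Joseph ideal $\J$. We
use the following facts (\cite{J1}, \cite{Ga}; see also \cite[Section 2]{AM}).
The ideal ${\rm gr}\,\J$ is the ideal of the closure of the minimal nilpotent
orbit $\mathcal O$, and it is generated by quadrics. As an adjoint module,
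$U(\g)/\J=\bigoplus_{n\ge0}V(n\theta)$. Finally, $\J$ is the annihilator of
$V(\lambda^0)$, where $\lambda^0$ is
$$-\varpi_\star\ \ (D_n,E_n),\quad
-\tfrac12(\varpi_{n-2}+\varpi_{n-1})\ \ (B_n),\quad
-\tfrac12(\varpi_1+\varpi_2)\ \ (F_4),\quad-\tfrac23\varpi_2\ \ (G_2),$$
and $\star$ is the branch node.

The highest weight modules of $U(\g)/\J$ were determined by Joseph \cite{J2}.
We derive the cases we need from $\lambda^0$.

\begin{proposition}\label{pJ}
In case {\em (B)}, $\J V=0$.
\end{proposition}

\pf The elements of $\J$ of degree at most two form a $\g$-module which
generates $\J$. Any such element of weight zero can be written as
\begin{equation}\label{Q}
Q=\sum_\gamma q_\gamma f_\gamma e_\gamma-p,
\end{equation}
where $p\in U(\mathfrak h)$ is a polynomial of degree at most two on
$\mathfrak h^*$. Let $\mu$ be a weight and $v$ the highest vector of $V(\mu)$.
The submodule $\J v$ is proper, hence zero, exactly when $p(\mu)=0$ for all
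$Q$. So this condition is equivalent to $\J V(\mu)=0$.

Suppose it holds. Then $\sum q_\gamma f_\gamma e_\gamma$ acts on the space of
weight $\mu-\beta$ by the scalar
\begin{equation}\label{p12}
p(\mu-\beta)=p_1(\beta)+p_2(\beta),
\end{equation}
where $p_1$ is linear and $p_2$ is the quadratic part of $p$. For a long root
$\gamma$ the element $[e_\gamma,f_\gamma]+e_\gamma-f_\gamma$ belongs to
$\mathcal O$. The symbol of $Q$ vanishes on it, so $p_2(\gamma)=-q_\gamma$.

Let $\alpha_j$ be long, and put $\mu_j=(\mu,\alpha_j)$. We claim that $\J$ also
annihilates $V(\mu-(\mu_j+1)\alpha_j)$ in each of the following situations:

(a) $\mu_j\ne0$;

(b) $\mu_j=0$, and $\mu_m=-1$ for a long simple root $\alpha_m$ adjacent to
$\alpha_j$.

\noindent Since $p(\mu-n\alpha_j)=np_1(\alpha_j)-n^2q_{\alpha_j}$, it is enough
to show that $p_1(\alpha_j)=(\mu_j+1)q_{\alpha_j}$.

In situation (a) this follows from $Qf_jv=0$ and $f_jv\ne0$. In situation (b)
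the same argument gives $p_1(\alpha_m)=0$. Put $\gamma=\alpha_j+\alpha_m$ and
$w=f_jf_mv$. Since $f_jv=0$, the vector $w$ is proportional to $f_\gamma v$. We
have $e_jw=f_mv\ne0$, $e_mw=0$ and $f_\gamma e_\gamma w=-w$. Hence $Qw=0$ reads
$q_{\alpha_j}-q_\gamma=p_1(\alpha_j)-q_\gamma$. This proves the claim.

In types $D$ and $E$, step (b) leads from $-\varpi_\star$ to the weight of the
table with $k=1$ on any leg of the diagram. Step (a) with $j=i'$ then leads
from $k$ to $k+1$. In type $B_n$, $\lambda^0$ is the weight of the node $n-1$,
and step (a) with $j=i-1$ leads from the node $i$ to the node $i-1$. In type
$F_4$, step (a) with $j=2$ leads from $\lambda^0$ to
$-\frac32\varpi_2+\varpi_3$. The remaining weights of the table equal
$\lambda^0$. \epf

\begin{proposition}\label{pev}
The action of $\g$ on $V$ extends to a graded homomorphism
$\pi:Y\to({\rm End}\,V)[\hbar]$ such that
\begin{equation}\label{piT}
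\pi(T)=-\frac\hbar2\sum_\gamma|\gamma|\,f_\gamma e_\gamma .
\end{equation}
\end{proposition}

We claim no novelty for this proposition. Case (A) is contained in
\cite[Theorem 7]{D1}. Case (B) is the quantum counterpart of the fact that
$\overline{\mathcal O}$ is a slice in the affine Grassmannian; compare
\cite{KWWY}.

\medskip\pf We first show that $J(x)\mapsto0$ defines an action on $V$. For
$sl_2$ there is nothing to check. Otherwise we must show that the values of
$\Psi$ annihilate $V$.

By (\ref{Jrel}), their span is a quotient of a submodule of the kernel of the
bracket $\Lambda^2\g\to\g$. This kernel is the sum of the modules
$V(2\theta-\alpha_j)$, over those $j$ for which $\theta-\alpha_j$ is a root
\cite{Ko}. Its highest weights $\mu$ therefore satisfy $(\mu,\theta)=3$. In
case (A) all weights of ${\rm End}\,V$ satisfy $(\mu,\theta)\le2$. In case (B)
all highest weights of $U(\g)/\J$ have $(\mu,\theta)$ even. So $\Psi$ acts by
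zero in both cases.

By (\ref{JT}), $T$ then acts as the right-hand side of (\ref{piT}) minus
$\hbar h^\vee\rho^\vee/4$, where $h^\vee$ is the dual Coxeter number. Composing
with $\tau_{\hbar h^\vee/4}$ gives $\pi$. \epf

\begin{proposition}\label{pid}
Let $P_\beta$ be the projection of $V$ onto the space of weight
$\lambda-\beta$. Then, for $\beta\ne0$,
\begin{equation}\label{Pb}
P_\beta=\sum_{n\ge1}\ \sum_{\gamma_1+\dots+\gamma_n=\beta}
K(\gamma_1,\dots,\gamma_n)\,
f_{\gamma_n}\cdots f_{\gamma_1}\,P_0\,e_{\gamma_1}\cdots e_{\gamma_n}.
\end{equation}
\end{proposition}

\pf Since $f_\gamma P_{\beta-\gamma}e_\gamma=f_\gamma e_\gamma P_\beta$,
formula (\ref{Pb}) follows by induction once we know that
\begin{equation}\label{one}
\sum_\gamma\kappa(\beta,\gamma)f_\gamma e_\gamma=1
\end{equation}
on every nonzero space of weight $\lambda-\beta\ne\lambda$.

In case (A) the Casimir element shows that $\sum f_\gamma e_\gamma$ acts there
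by $(\lambda+\rho,\beta)-\frac12(\beta,\beta)$. This number is positive because
$V$ is finite-dimensional, and (\ref{one}) follows.

Consider case (B). Every $X\in\mathcal O$ satisfies $(\ad X)^2y=-2(X,y)X$, as
one checks for $X=e_\theta$. Take $y=\eta'\in\mathfrak h$ and pair with
$\eta\in\mathfrak h$. This shows that
$$\sum_\gamma\gamma(\eta)\gamma(\eta')f_\gamma e_\gamma+\eta\eta'\in{\rm gr}\,\J .$$
Let $a,b$ be nodes with $\ell_a\ell_b\ne0$, and let $\eta,\eta'$ be the
corresponding fundamental coweights. We obtain an element $Q\in\J$ of the form
(\ref{Q}) with $q_\gamma=m_a(\gamma)m_b(\gamma)$ and
$p_2(\beta)=-m_a(\beta)m_b(\beta)$.

Let us find $p_1$ in (\ref{p12}) for $\mu=\lambda$. If $\ell_j\ne0$, then
$Qf_jv_0=0$ gives $p_1(\alpha_j)=\delta_{aj}\delta_{bj}(\ell_j+1)$. If
$\ell_j=0$, then $j\ne a,b$. The positive root spaces with given
$(m_a,m_b)\ne(0,0)$ then span a module over the $sl_2$ of the node $j$, and the
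opposite root spaces span its dual. Hence $e_j$ commutes with
$\sum q_\gamma f_\gamma e_\gamma$. It also commutes with $\eta\eta'$, so
$[e_j,Q]=-p_1(\alpha_j)e_j$. Since $\J\cap\g=0$, we get $p_1(\alpha_j)=0$.
Thus, on the space of weight $\lambda-\beta$,
\begin{equation}\label{quad}
\sum_\gamma m_a(\gamma)m_b(\gamma)f_\gamma e_\gamma
=\delta_{ab}(\ell_a+1)m_a(\beta)-m_a(\beta)m_b(\beta).
\end{equation}

This gives (\ref{one}) provided that $I(\beta)\ne\emptyset$ and the denominator
of $\kappa$ is nonzero. The first condition holds for every weight
$\lambda-\beta\ne\lambda$ of $V$, because $f_jv_0=0$ when $\ell_j=0$.

The second can fail only if $I(\beta)=\{j\}$ and $m_j(\beta)=\ell_j+1$. Then
$\ell_j$ is a positive integer, so by the table $\g$ is of type $D$ or $E$,
$j=i'$, $\ell_j=k$ and $m_i(\beta)=0$. The weight spaces with $m_i(\beta)=0$
form an irreducible module over the Levi subalgebra obtained by deleting $i$.
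It is the $k$-th symmetric power of the vector representation of the type $A$
component whose end node is $i'$. Its weights have $m_{i'}(\beta)\le k$, so
this case does not occur. \epf

\section{$L$-operators and the comultiplication}

In this section we compute in $DY(\g)$, and $\Delta$ is the comultiplication of
$Y^\pm$. Let $w\in V$ and $\xi\in V^*$ be weight vectors. Put
$L^+(u)=(\pi\otimes\id)R(u)^{-1}$, and let $L^+_{\xi,w}(u)\in Y[[u^{-1}]]$ be
its matrix elements. Define $L^-_{\xi,w}(u)$ by
\begin{equation}\label{Lminus}
\langle a,L^-_{\xi,w}(u)\rangle=\xi\bigl(\pi\tau_uS(a)\,w\bigr).
\end{equation}
The coefficient of $u^r$ in (\ref{Lminus}) maps elements of degree $m$ to
$\C\hbar^{m-r}$. Hence $L^-_{\xi,w}(u)\in Y^-[[u]]$. The augmentation ideal of
$Y'$ lies in $\hbar Y$, so $L^-_{\xi,w}(u)\equiv\xi(w)$ modulo $\hbar$. Theorem
\ref{W}(ii) and (\ref{Rcab}) give
\begin{equation}\label{PhiL}
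\Phi_z\bigl(L^-_{\xi,w}(u)\bigr)=L^+_{\xi,w}(u-z).
\end{equation}

For either sign the series $H=L_{v_0^*,v_0}(u)$ is invertible. The series
$L_{\xi,w}$ tend to zero, in the sense of Theorem \ref{main}(ii), as the
difference $\beta$ of the weights of $\xi$ and $w$ grows. For the sign $+$ this
holds because each coefficient of $R^{-1}$ involves finitely many weights. For
the sign $-$ it holds because the homogeneous elements of $Y'$ of weight
$\pm\beta$ have degree at least $|\beta|/|\theta|$.

\begin{proposition}\label{pL}
Let $\{w_a\}$ be a weight basis of $V$ and $\{w^a\}$ the dual basis. For either
sign, all $x\in\g$ and all $j$,
\begin{gather}
\Delta L_{\xi,w}=\sum_aL_{\xi,w_a}\otimes L_{w^a,w},\label{DL}\\
[x,L_{\xi,w}]=L_{\xi,xw}-L_{\xi x,w},\label{xL}\\
H^{-1}[e_j,H]=\hbar\ell_j\,e_j(u_-),\qquad
H^{-1}[f_j,H]=-\hbar\ell_j\,f_j(u_+),\label{HeH}
\end{gather}
where $u_\pm=u\pm\hbar\ell_j/2$.
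\end{proposition}

\pf Formula (\ref{DL}) follows from (\ref{Rcab}) for the sign $+$, and from
(\ref{Lminus}) for the sign $-$. The homomorphism $\Phi_z$ is injective and
fixes $\g$. By (\ref{PhiL}) it is therefore enough to prove (\ref{xL}) and
(\ref{HeH}) for the sign $+$.

By (\ref{Rint}),
$$(\pi\tau_u\otimes\id)\Delta(a)\cdot L(u)
=L(u)\cdot(\pi\tau_u\otimes\id)\Delta^{\rm op}(a).$$
For $a=x$ this is (\ref{xL}). In particular
$$B:=L_{v_0^*,f_jv_0}=[f_j,H],\qquad C:=L_{v_0^*e_j,v_0}=-[e_j,H].$$

Now take $a=T$ and use (\ref{T}), (\ref{DT}). By (\ref{piT}), $\pi(T)$ is zero
on the space of weight $\lambda$, and equals $-\hbar\ell_j/2$ on the space of
weight $\lambda-\alpha_j$. Write ${\sf t}=\ad T$. The matrix elements
$(v_0^*,v_0)$, $(v_0^*e_j,v_0)$ and $(v_0^*,f_jv_0)$ give, respectively,
$${\sf t}H=0,\qquad({\sf t}-u_+)C=\hbar\ell_j\,e_jH,\qquad
({\sf t}+u_+)B=-\hbar\ell_j\,Hf_j .$$
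The operators $u\pm{\sf t}$ are injective on $Y[[u^{-1}]]$. By (\ref{T}),
$e_j^+(u)=(u-{\sf t})^{-1}e_j$ and $f_j^+(u)=(u+{\sf t})^{-1}f_j$. Therefore
$$H^{-1}B=-\hbar\ell_j\,f_j^+(u_+),\qquad CH^{-1}=-\hbar\ell_j\,e_j^+(u_+).$$
The first equality is the second formula of (\ref{HeH}). The other one says
that
$$He_jH^{-1}=\frac{u_--{\sf t}}{u_+-{\sf t}}\,e_j .$$
Conjugation by $H$ commutes with ${\sf t}$, so
$$H^{-1}e_jH=\frac{u_+-{\sf t}}{u_--{\sf t}}\,e_j=e_j+\hbar\ell_j\,e_j^+(u_-).$$
This is the first formula of (\ref{HeH}). \epf

Put $A_x=H^{-1}[x,H]$. Relation (\ref{R3}) gives
$[e_i^\pm(u),f_i]=(h_i^\pm(u)-1)/\hbar$. We also have
$H^{-1}[f_i,[e_i,H]]=[f_i,A_{e_i}]+A_{f_i}A_{e_i}$. Together with (\ref{HeH})
these yield
\begin{equation}\label{hH}
\ell_i\,h_i(u-\hbar\ell_i/2)=\ell_i+A_{f_i}A_{e_i}-H^{-1}[f_i,[e_i,H]].
\end{equation}

For the sign $-$ we have $A_x\in\hbar Y^-[[u]]$. Since $\ell_i\ne0$, formula
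(\ref{HeH}) shows that $e_{ik},f_{ik}\in Y^-$ for $k<0$. Then also
$h_{ik}=[e_{ik},f_i]\in Y^-$ for $k<0$, as was stated in section 3.

\medskip\noindent{\bf Proof of Theorem \ref{main}(ii).} By (\ref{HeH}), the
operators (\ref{nabla}) are the values on $e_j,f_j$ of the map
\begin{equation}\label{gauge}
\nabla_x(u)X=H^{-1}[x,HX],
\end{equation}
which is a representation of $\g$. Since $e_\gamma v_0=0$ and
$v_0^*f_\gamma=0$, formula (\ref{xL}) gives
\begin{align*}
L_{v_0^*,\,f_{\gamma_n}\cdots f_{\gamma_1}v_0}
&=H\cdot\nabla_{f_{\gamma_n}}\cdots\nabla_{f_{\gamma_1}}1,\\
L_{v_0^*e_{\gamma_1}\cdots e_{\gamma_n},\,v_0}
&=(-1)^nH\cdot\nabla_{e_{\gamma_n}}\cdots\nabla_{e_{\gamma_1}}1 .
\end{align*}
There are finitely many sequences of positive roots with a given sum. So these
identities prove the assertions on the convergence of $\Xi$ and $\Xi^{-1}$.

In (\ref{DL}) with $\xi=v_0^*$ and $w=v_0$, replace the tensor
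$\sum w_a\otimes w^a=\sum_\beta P_\beta$ by its expression (\ref{Pb}). For the
sign $+$ apply also $\id\otimes\tau_{\hbar c_1}$, which replaces $u$ by $u'$ in
the second factor. We obtain
\begin{equation}\label{DH}
\widehat\Delta H(u)=\bigl(H(u)\otimes H(u')\bigr)\,\Xi .
\end{equation}
The elements $x,y\in\g$ are primitive. Hence (\ref{DH}) and (\ref{gauge}) give
$$\widehat\Delta\bigl(H^{-1}[x,H]\bigr)=\Xi^{-1}\NN_x\Xi,\qquad
\widehat\Delta\bigl(H^{-1}[y,[x,H]]\bigr)=\Xi^{-1}\NN_y\NN_x\Xi .$$
Substituting these into (\ref{HeH}) with $j=i$ and into (\ref{hH}), we get
(\ref{De})--(\ref{Dh}). \epf

\section{The commutation relations}

We now prove Theorem \ref{main}(i). The currents (\ref{split}) are taken in
$\DY$. Thus for $k\ge0$ the element $f_{jk}$ is the image of the Yangian
generator under $\tau_{-\hbar c}$.

Two groups of relations are known at the outset. Those among the generators
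with $k\ge0$ hold in $Y^+[c]$. Those among the generators with $k\le0$ take
place in $\mathcal B$, and so are the same as for $c=0$. We obtain all the
others from the commutators with $T$.

\medskip\noindent{\it 1. The action of $T$.} By (\ref{T}) and (\ref{hatD}),
$\widehat\Delta(T)=\Delta(T)+\hbar c\otimes\rho^\vee$. Put $a=T$ and $b\in Y^-$
in (\ref{cross}). This gives
$$[T,b]=[T,b]_0-\hbar c\,\nu(b),\qquad
\nu(b)=b_{(1)}\langle\rho^\vee,b_{(2)}\rangle,$$
where $[T,b]_0\in\mathcal B$ is the commutator in $DY(\g)$.

The map $\nu$ is a derivation. By (\ref{Lminus}) and (\ref{DL}),
$\nu L^-_{\xi,w}=-L^-_{\xi,\rho^\vee w}$. So $\nu$ multiplies
$H^{-1}L^-_{\xi,w}$ by $|\beta|$ when $w$ has weight $\lambda-\beta$. By
(\ref{xL}), the right-hand side of (\ref{hH}) equals
$A_{f_i}A_{e_i}+H^{-1}L_{v_0^*e_i,f_iv_0}$. It follows from this and from
(\ref{HeH}) that
$$\nu(e_i^-(u))=0,\qquad\nu(f_i^-(u))=f_i^-(u),\qquad\nu(h_i^-(u))=h_i^-(u).$$
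Together with (\ref{T}) we get, for every $i$,
\begin{equation}\label{Tc}
\begin{gathered}{}
[T,e_i(u)]=u\,e_i(u),\qquad[T,f_i(u)]=-(u+\hbar c)f_i(u),\\
[T,h_i^+(u)]=0,\qquad[T,h_i^-(u)]=-\hbar c\,h_i^-(u).
\end{gathered}
\end{equation}

\noindent{\it 2. Relations (\ref{R2}) for $h^-$.} They prescribe the action of
$\Ad h_i^-(u)$ on $e_{jk}$ and $f_{jk}$. For $k\le0$ they hold in $\mathcal B$.
By (\ref{Tc}), $\ad T$ commutes with $\Ad h_i^-(u)$ and raises $k$ by one, up
to a sign and a central multiple of the same element. So they hold for all $k$.

\medskip\noindent{\it 3. Relations (\ref{R4}) and (\ref{R5}).} By step 2, the
commutator with $\hbar^{-1}\log h_i^-(u)$ multiplies $e_j(v)$ by
$\hbar^{-1}\log g_{ij}(u-v)$, and $f_j(v)$ by the opposite series. The
coefficients of this series lie in $v^{-1}\C[v^{-1}][[\hbar]]$, and modulo
$\hbar$ it equals $-2b_{ij}\sum_{r\ge0}u^rv^{-r-1}$.

The matrix $(b_{ij})$ is invertible. Hence there are convergent linear
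combinations $N_{ir}$ $(r\ge1)$ of the coefficients of the series
$\hbar^{-1}\log h_m^-(u)$ such that
$$[N_{ir},e_j(v)]=\delta_{ij}v^{-r}e_j(v),\qquad
[N_{ir},f_j(v)]=-\delta_{ij}v^{-r}f_j(v).$$

Let $Z$ be the difference of the two sides of one of the relations (\ref{R4}),
(\ref{R5}). Consider the Laurent polynomials $\phi$ in its variables for which
the total residue of $\phi Z$ vanishes. They include all polynomials, by the
relations in $Y^+[c]$. Commuting with $N_{ir}$ shows that this set is stable
under multiplication by the sum of the $(-r)$-th powers of the variables
attached to the node $i$. It is therefore stable under division by the product
of all the variables. Hence $Z=0$.

\medskip\noindent{\it 4. Relation (\ref{R3}).} Let
$Z(u,v)=\sum Z_{kl}u^{-k-1}v^{-l-1}$ be the difference of its two sides. For
$k,l\ge0$ we have $Z_{kl}=0$ in $Y^+[c]$. For $k,l\le0$ the residue of
$u^k(u-\hbar c)^lh_i^+(u)$ does not depend on $c$, so $Z_{kl}=0$ in
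$\mathcal B$. By (\ref{Tc}), $[T,Z]=(u-v-\hbar c)Z$, that is,
$$[T,Z_{kl}]=Z_{k+1,l}-Z_{k,l+1}-\hbar c\,Z_{kl}.$$
Starting from $Z_{0l}=Z_{k0}=0$, induction on $k\ge0$ and on $l\ge0$ gives
$Z=0$.

\medskip\noindent{\it 5. Relations (\ref{R1}), and (\ref{R2}) for $h^+$.} The
series $h^\pm$ of equal sign commute in $Y^\pm$. Apply $\Ad h_m^-(s)$ to
(\ref{R3}) with $j=i$. By step 2, the left-hand side is multiplied by
$g_{mi}(s-u)/g_{mi}(s-v)$. This factor equals $1$ on the support of
$\delta(u-v)$. Taking the residue in $v$, we find
$$h_m^-(s)\,h_i^+(u)\,h_m^-(s)^{-1}
=\frac{g_{mi}(s-u)}{g_{mi}(s-u+\hbar c)}\,h_i^+(u).$$
Since $g_{mi}(-u)=g_{mi}(u)^{-1}$, this is the second relation (\ref{R1}).

In particular $\Ad h_i^+(u)$ commutes with $\ad N_{j1}$. The relations
(\ref{R2}) for $h^+$ hold on $e_{jk},f_{jk}$ with $k\ge0$, and $\ad N_{j1}$
lowers $k$. So they hold for all $k$.

\medskip\noindent{\it 6. Relations (\ref{R6}).} For the $+$ series they follow
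from $[d,a]=-\tau'(a)$. By (\ref{dminus}) and (\ref{Lminus}), $\ad d$ acts on
$L^-_{\xi,w}(u)$ as ${\rm d}/{\rm d}u$. Since $d$ commutes with $\g$, formulas
(\ref{HeH}) and (\ref{hH}) give the same for the $-$ series.

\medskip\noindent{\it 7. There are no other relations.} Let $\mathcal A$ be the
algebra defined by (\ref{R1})--(\ref{R5}) and (\ref{R6}). We have constructed a
homomorphism $\mathcal A\to\DY$.

Modulo $\hbar$ the defining relations are Lie relations, so
$\mathcal A/\hbar\mathcal A=U(\mathfrak a)$ for a Lie algebra $\mathfrak a$. By
Theorem \ref{W}(i), $\mathfrak a/\C c=\g[t,t^{-1}]\rtimes\C d$. The reduction
of $\DY$ modulo $\hbar$ is the enveloping algebra of the classical double
$\widehat\g$, in which $c\ne0$. By (\ref{cross}), the quotient of $\DY$ by $c$
is $DY(\g)$ with the derivation $d$ adjoined. Hence
$\widehat\g/\C c=\g[t,t^{-1}]\rtimes\C d$ as well.

The map $\mathfrak a\to\widehat\g$ is thus bijective modulo $\C c$ and nonzero
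on $c$, so it is an isomorphism. Both $\mathcal A$ and $\DY$ are complete and
separated, and $\DY$ is torsion free. Therefore $\mathcal A\to\DY$ is an
isomorphism. This completes the proof of Theorem \ref{main}. \epf

\section{Examples}

Let $\g=sl_2$. Then $\ell_1=1$ and only $n=1$ contributes to (\ref{Xi}). After
the substitution $u\mapsto u+\hbar/2$ we have
$$\Xi=1+\hbar^2f(u+\hbar)\otimes e(u').$$
The relations $[e_1,e(u)]=-\hbar e(u)^2$ and
$\hbar^2[e(u),f(u+\hbar)]=h(u)-h(u+\hbar)$, in which $e_1$ is the root vector
of $sl_2$, give
$$\hbar^{-1}\NN_{e_1}\Xi=\Xi\cdot(e(u)\otimes1)+h(u)\otimes e(u').$$
Hence (\ref{De}) becomes
$$\widehat\Delta\,e(u)=e(u)\otimes1+\sum_{k\ge0}(-1)^k\hbar^{2k}
f(u+\hbar)^kh(u)\otimes e(u')^{k+1}.$$
This is the formula of Molev and Khoroshkin. (The series $f^+$ in
\cite[Theorem 3.1]{K} is our $f^+(u+\hbar c)$.)

Next let $i$ be the branch node of $D_n$, $E_6$, $E_7$ or $E_8$. Then
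$\lambda=-\varpi_i$. The operators (\ref{nabla}) are plain commutators for
$j\ne i$, while
$$\nabla_{e_i}=\ad e_i-\hbar\,e_i(u+\hbar/2),\qquad
\nabla_{f_i}=\ad f_i+\hbar\,f_i(u-\hbar/2).$$
Only the roots with $m_i(\gamma)>0$ occur in (\ref{Xi}), and the coefficient of
a sequence is
$$(-1)^nK(\gamma_1,\dots,\gamma_n)=\prod_{r=1}^n
\left(\frac{m_i(\gamma_r)}{m_i(\gamma_1)+\dots+m_i(\gamma_r)}\right)^2 .$$

The proof uses a suitable module at each node, and we have such modules only
for finite-dimensional $\g$. We do not obtain a similar formula for Yangians of
Kac--Moody algebras.

\end{document}
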